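\documentclass[aps,amsmath,amssymb,nofootinbib]{revtex4}

\begin{document}

\title{Scalar field fluctuations from a 5D vacuum for an arbitrary accelerated expansion of the universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the super Hubble spectrum of a scalar field bound to an expanding hypersurface of flat 5D space. The whole Kaluza-Klein continuum is kept, and neither a power law nor slow roll is assumed. For the coupling that corresponds to the model of Raya, Madriz Aguilar and Bellini, the spectrum is flat up to bounded factors if and only if the scale factor is comparable to $t^{3/2}$. The same criterion is proved for their reduced 4D equation.
\end{abstract}

\maketitle

\section{Introduction and basic formalism}

The observed universe appears as a hypersurface of a noncompact 5D space both in induced matter theory \cite{OW} and in the braneworld scenario \cite{RS}. In either setting a 5D field is seen on the hypersurface as a continuum of Kaluza-Klein (KK) modes. These modes decouple for a de Sitter expansion, but in general they mix as soon as the Hubble parameter $h=\dot b/b$ varies, $b(t)$ being the scale factor. This mixing is the main obstacle to the calculation of primordial spectra.

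Raya, Madriz Aguilar and Bellini \cite{RMB} considered a massless scalar $\varphi$ in a flat 5D space with fifth coordinate $\psi$. They retained the single profile $\varphi\propto\psi^{-2}$, set $\psi=1/h(t)$, and solved the resulting 4D equation for $b\propto t^p$. For $p>1$ they found an infrared spectrum proportional to $k^{(2p-3)/(p-1)}$, which is scale invariant only for $p=3/2$. They also found that the modes are stable in a radiation era. Later work in this program dealt with de Sitter foliations or particular functions $h(t)$ \cite{later}, and with the homogeneous mode for general $h(t)$ \cite{Bel}. The result of \cite{RMB} has two limitations. It covers only power laws, and it has not been derived from the 5D quantum theory: the profile $\psi^{-2}$ is not normalizable, and the reduction to 4D is a prescription rather than a restriction of a 5D solution.

In braneworld models the full continuum has been treated exactly for de Sitter branes \cite{dS}, including brane mass terms \cite{LS} and a flat bulk \cite{PT}, and for special separable dilatonic backgrounds \cite{KT}. For a varying Hubble parameter there are junction models \cite{GRS,KKT} and numerical calculations \cite{num}. We know of no analytic result that controls the spectrum for a general inflationary history with all the KK modes present.

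The purpose of this paper is to give such a result in flat 5D space, and thereby to remove both limitations. We shall prove that on super Hubble scales
\begin{equation}\label{intro}
P(k,t)\simeq\frac{A_k}{2\pi^2}\,h_k^3\left(\frac{b_k}{b}\right)^{3-2\sigma}.
\end{equation}
Here $b_k$ and $h_k$ are the values at horizon crossing, $\sigma$ is a coupling defined below, and $\sigma=1/2$ corresponds to \cite{RMB}. The amplitude $A_k$ is given by a convergent expression and lies between two positive constants independent of $k$.

We start from the metric of \cite{RMB},
\begin{equation}\label{metric}
dS^2=\psi^2dN^2-\psi^2e^{2N}dr^2-d\psi^2=a^2\left(dU\,dV-dr^2\right),
\end{equation}
where $a=\psi e^N=-1/U$ and $V=-\psi e^{-N}$. The coordinates $X^+=a$, $X^i=ar^i$, $X^-=V+ar^2$ bring it to the Minkowski form $dX^+dX^--dX^idX^i$, and the squared interval between two points is
\begin{equation}\label{interval}
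aa'\left[(U-U')(V-V')-|\vec r-\vec r\,'|^2\right].
\end{equation}
We allow $V$ to take all real values. A hypersurface $\psi=\psi(N)$ has Hubble parameter $1/\psi$ only if $\psi$ is constant. We therefore use the standard embedding \cite{emb}
\begin{equation}\label{Sigma}
\Sigma:\qquad a=b(t),\qquad V=\int\frac{dt}{\dot b},
\end{equation}
whose induced metric is exactly $dt^2-b^2dr^2$ for any $b(t)$ with continuous $\dot b>0$. The scalar is a test field with action
\begin{equation}\label{action}
I=\frac12\int d^5x\sqrt{|g|}\,g^{AB}\varphi_{,A}\varphi_{,B}
+\sigma\int_\Sigma dt\,d^3r\,b^3h\,\varphi^2,\qquad \sigma>0 .
\end{equation}

The surface term is what makes the mode of \cite{RMB} normalizable. For constant $h$, $\Sigma$ is the surface $\psi=1/h$, across which $\partial_\psi\varphi$ jumps by $-2\sigma h\varphi$. As in \cite{LS,PT}, there is then a bound state,
\begin{equation}\label{bound}
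\varphi\propto\psi^{-3/2}e^{-\sigma|\ln h\psi|},\qquad m_{4D}^2=\left(\tfrac94-\sigma^2\right)h^2,
\end{equation}
normalizable with the Klein-Gordon weight $\psi^2d\psi$. For $\sigma=1/2$ it behaves as $\psi^{-2}$ outside $\Sigma$ and as $\psi^{-1}$ inside. These are the two profiles found in \cite{RMB}, and $m_{4D}^2=2h^2$ is the mass in their mode equation. We shall see that without the surface term the vacuum spectrum is never scale invariant.

\subsection{5D quantization}

Let $\Phi=a^{3/2}\varphi_{\vec k}$, where $\varphi_{\vec k}$ is a spatial Fourier component. The action (\ref{action}) gives
\begin{equation}\label{KG}
\left(4\partial_U\partial_V+k^2\right)\Phi=2\sigma h\,\delta_\Sigma\,\Phi,
\end{equation}
where $\frac12\int dU dV\,\delta_\Sigma F=\int_\Sigma F\,dt$. This describes a 2D field of mass $k$ in the presence of a moving semitransparent mirror \cite{mirror}, here with an attractive, time dependent coupling. The retarded Green function of the left side is $\frac12J_0\big(k\sqrt{\Delta U\Delta V}\big)$ inside the future light cone.

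We switch the coupling on when $b=b_i$, and take the incoming field $\varphi_{\rm in}$ in the 5D Minkowski vacuum. The limit $b_i\to0$ will be shown to exist. At spacelike distance $s$ the vacuum two-point function is $1/(8\pi^2s^3)$. We insert (\ref{interval}) and use
\[
\int d^3r\,e^{-i\vec k\cdot\vec r}(r^2+\ell^2)^{-3/2}=4\pi\mathcal K_0(k\ell),
\]
with $\mathcal K_0$ the modified Bessel function. After removing the factor $(2\pi)^3\delta^{(3)}(\vec k-\vec k')$, the two-point function of $\Phi_{\rm in}$ is
\begin{equation}\label{Wplus}
W_+=\frac{1}{2\pi}\mathcal K_0\big(k\sqrt{-\Delta U\Delta V}\big)
=\frac1{4\pi}\int_{-\infty}^{\infty}d\eta\;e^{-\frac{ik}{2}\left(e^\eta\Delta U+e^{-\eta}\Delta V\right)},
\end{equation}
with the usual continuation to timelike separations. It is a positive kernel.

\subsection{Effective 4D dynamics}

Fix $k$ and a reference value $b_k$ of the scale factor, and define
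\[
n=\ln(b/b_k),\qquad z(n)=k/\dot b .
\]
For two times $m<n$ on $\Sigma$, equation (\ref{Sigma}) gives
\begin{equation}\label{D}
D(n,m)^2\equiv k^2\Delta U\Delta V=\int_m^ne^{-s}ds\int_m^ne^{s}z(s)^2ds .
\end{equation}
We set $D(m,n)=D(n,m)$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
D(n,m)\ge\int_m^nz(s)\,ds ,
\end{equation}
with equality only if $h$ is constant. The excess reflects the existence of shortcuts through the fifth dimension \cite{Ish}.

Let $f(n)$ be the value of $\Phi$ on $\Sigma$. The retarded solution of (\ref{KG}) satisfies the closed equation
\begin{equation}\label{volterra}
f=f_{\rm in}+\sigma Kf,\qquad K(n,m)=J_0\big(D(n,m)\big)\,\Theta(n-m),
\end{equation}
where $\Theta$ is the step function. Products of kernels denote integration over times later than $n_i=\ln(b_i/b_k)$, and $K^T$ is the transposed kernel. No KK mode has been dropped in (\ref{volterra}). Since $|K|\le1$, its solution for any expansion history is
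\begin{equation}\label{R}
f=(1+R)f_{\rm in},\qquad R=\sum_{j\ge1}\sigma^jK^j,\qquad |R(n,m)|\le\sigma e^{\sigma(n-m)} .
\end{equation}
The kernel $R$ obeys $R=\sigma K+\sigma KR=\sigma K+\sigma RK$, and it does not depend on $n_i$.

On $\Sigma$ the function (\ref{Wplus}) becomes
\begin{equation}\label{W}
W_+=W-\frac i4\left(K-K^T\right),\qquad W(n,m)=-\frac14Y_0\big(D(n,m)\big).
\end{equation}
The logarithmic singularity of $W$ at $n=m$ is the ultraviolet divergence of the free 5D vacuum. We subtract the free term and define the spectrum, so that $\langle\varphi^2\rangle=\int P\,dk/k$, by
\begin{eqnarray}
P(k,t)&=&\frac{k^3}{2\pi^2b^3}\,\Pi(n),\label{P}\\
\Pi(n)&=&2\int dm\,R(n,m)W(n,m)+\int dm\,dm'\,R(n,m)R(n,m')W(m,m').\label{Pi}
\end{eqnarray}

If $\sigma=0$, only the free term is present. At fixed times $D\propto k$, so the average of $W$ over a fixed time window is $\frac1{2\pi}\ln(1/k)+O(1)$ as $k\to0$. The infrared spectrum of the purely kinetic theory is thus proportional to $k^3\ln(1/k)$ for every expansion history.

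\section{Spectrum for an accelerated expansion}

We assume that $b$ runs over $(0,\infty)$ and that there are constants $M\ge1$ and $0<\delta\le\bar\delta$ such that
\begin{equation}\label{H}
M^{-1}\left(\frac{b}{b'}\right)^{\delta}\le\frac{\dot b}{\dot b'}\le M\left(\frac{b}{b'}\right)^{\bar\delta}
\qquad\text{whenever } b\ge b' .
\end{equation}
This holds with $M=1$ if the deceleration parameter $q=-\ddot bb/\dot b^2$ satisfies $\delta\le-q\le\bar\delta$, however fast $q$ varies. Values $M>1$ also allow bounded interruptions of the acceleration. An inflationary stage of finite duration is included: we continue it with $\dot b\propto b^\delta$, and by causality the continuation does not affect $P$ during that stage.

We take for $b_k$ any solution of $\dot b=k$, and assume $b_i\le b_k$. Then
\begin{equation}\label{z}
z\ge M^{-1}e^{\delta|n|}\quad(n\le0),\qquad
M^{-1}e^{-\bar\delta n}\le z\le Me^{-\delta n}\quad(n\ge0).
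\end{equation}
In this section $C$, $c$ and the constants in the symbols $O(\cdot)$ depend only on $M,\delta,\bar\delta,\sigma$, and never on $k$ or $b_i$. We use the following bounds for $x>0$ \cite{Watson}, with $\ln_+=\max(\ln,0)$:
\begin{equation}\label{bessel}
|J_0(x)|\le\min(1,x^{-1/2}),\qquad |1-J_0(x)|\le\frac{x^2}4,\qquad |Y_0(x)|\le C\left(1+\ln_+\frac1x\right).
\end{equation}

\subsection{Sub Hubble evolution}\label{sub}

Let $v(n)=e^{-\delta|n|/4}$ and $\kappa(s)=\max(1,|s|^{-1/2})$. Consider any interval on which $z\ge M^{-1}e^{\delta|n|}$, such as $(-\infty,0]$, and take $m<n$ in it. In (\ref{CS}) we keep only a piece of length $\min(n-m,1)$ next to the endpoint of larger modulus. This gives
\[
D(n,m)\ge c\,e^{\delta\max(|n|,|m|)}\min(n-m,1),\qquad\text{hence}\qquad |K(n,m)|\le Cv(n)v(m)\kappa(n-m).
\]
The integral $\int_m^n\kappa(n-l)v(l)^2\kappa(l-m)\,dl$ is at most $4/\delta+4+\pi$. Therefore $|K^2|$ and $|K^3|$ are bounded by $Cv(n)v(m)$. By induction,
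\[
|K^{2j}(n,m)|+|K^{2j+1}(n,m)|\le\frac{C^j}{(j-1)!}\left(\int_m^nv^2\,dl\right)^{j-1}v(n)v(m),\qquad j\ge1 .
\]
Since $v^2$ is integrable, summing the series (\ref{R}) yields, on the interval considered,
\begin{equation}\label{early}
|R(n,m)|\le Cv(n)v(m)\kappa(n-m).
\end{equation}

\subsection{Super Hubble evolution}

Now let $0\le m<n$, and define
\[
\rho(n,m)=\sigma^{-1}e^{-\sigma(n-m)}R(n,m),\qquad E(n,m)=e^{-\sigma(n-m)}\left[1-K(n,m)\right].
\]
By (\ref{R}), $|\rho|\le1$. From (\ref{D}) and (\ref{z}) we have $D^2\le M^2e^{-2\delta m}e^{n-m}$. Put
\[
\mu=\min(1,\sigma/2),\qquad\beta=\min(2\delta\mu,\sigma/4).
\]
As $|1-J_0(D)|\le2D^{2\mu}$, we find
\begin{equation}\label{E}
|E(n,m)|\le Ce^{-2\delta\mu m}e^{-\sigma(n-m)/2}\le Ce^{-\beta n}e^{-\beta(n-m)} .
\end{equation}
It follows that
\[
G(n,m)\equiv E(n,m)+\sigma\int_m^nE(n,l)\rho(l,m)\,dl=O(e^{-\beta n}).
\]
In terms of $Z=1+\int_m^nR(l,m)\,dl$, the identity $R=\sigma K+\sigma KR$ reads $\partial_nZ=\sigma Z-\sigma e^{\sigma(n-m)}G$. Integrating it and using $R=\partial_nZ$, we obtain
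\begin{equation}\label{rho}
\rho(n,m)=1-G(n,m)-\sigma\int_m^nG(l,m)\,dl .
\end{equation}
Thus $\rho(\infty,m)$ exists, and
\begin{equation}\label{rholim}
\rho(n,m)=\rho(\infty,m)+O(e^{-\beta n}),\qquad\rho(\infty,m)=1+O(e^{-\beta m}).
\end{equation}

We now join the two regimes. For $n\ge0$ and any $m$, define
\[
u_n(m)=\sigma^{-1}e^{-\sigma n}R(n,m),\qquad
w(m)=\begin{cases}v(m),&m<0,\\ e^{-\sigma m},&m\ge0.\end{cases}
\]
We claim that there is a function $u$ with
\begin{equation}\label{u}
|u_n|+|u|\le Cw,\qquad |u_n(m)-u(m)|\le C\left[e^{-\beta n}+\Theta(m-n)\right]w(m).
\end{equation}
For $m\ge0$ this follows from (\ref{rholim}), with $u(m)=e^{-\sigma m}\rho(\infty,m)$. For $m<0$ we use $R=\sigma K+\sigma RK$, which gives
\begin{equation}\label{adj}
u_n(m)=e^{-\sigma n}K(n,m)+\sigma\int_m^\infty u_n(l)K(l,m)\,dl .
\end{equation}
Splitting the integral at $l=0$ and solving the Volterra equation on $[m,0]$, we get
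\[
u_n(m)=j_n(m)+\int_m^0j_n(l)R(l,m)\,dl,\qquad
j_n(m)=e^{-\sigma n}K(n,m)+\sigma\int_0^\infty u_n(l)K(l,m)\,dl .
\]
For $l\ge0>m$ we have $|K(l,m)|\le Cv(m)$. Indeed, $D(l,m)\ge ce^{\delta|m|}$ if $m\le-1$, and $|K|\le1$ otherwise. Hence $|j_n|\le Cv$, and $j_n$ differs from its limit by at most $Ce^{-\beta n}v$. Together with (\ref{early}), this proves (\ref{u}).

Letting $n\to\infty$ in (\ref{adj}), we find
\begin{equation}\label{ueq}
u=\sigma K^Tu,\qquad e^{\sigma m}u(m)=1+O(e^{-\beta m})\quad(m\ge0).
\end{equation}
The function $u$ plays the role of the backward-evolved decaying mode of \cite{GRS,num}. It is determined uniquely by (\ref{ueq}). To see this, let $e^{-\sigma m}\tilde u(m)$ be the difference of two solutions, and put
\[
Y=\sigma\int_m^\infty e^{-\sigma(l-m)}\tilde u(l)\,dl,\qquad B=\sigma\int_m^\infty E(l,m)\tilde u(l)\,dl .
\]
Then $\tilde u=Y-B$ and $Y'=\sigma B$, so that $\tilde u=-B-\sigma\int_m^\infty B\,dl$. By (\ref{E}), $\sup_{l\ge m}|\tilde u|\le Ce^{-\beta m}\sup_{l\ge m}|\tilde u|$. Hence $\tilde u$ vanishes for large $m$, and then everywhere by the Volterra equation.

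\subsection{Amplitude of the squared fluctuations}

For $m<n$, equations (\ref{CS}) and (\ref{z}) give $D(n,m)\ge ce^{-\bar\delta m_+}\min(n-m,1)$, where $m_+=\max(m,0)$. Therefore, for either ordering of $n$ and $m$,
\begin{equation}\label{Wb}
|W(n,m)|\le C\left(1+m_++\ln_+\frac1{|n-m|}\right),\qquad
\sup_n\int dm\,w(m)|W(n,m)|\le C .
\end{equation}
The form $Q[g_1,g_2]=\int dn\,dm\,g_1(n)W(n,m)g_2(m)$ thus satisfies
\[
|Q[g_1,g_2]|\le C\,\|g_1\|_{L^1}\sup|g_2/w| .
\]
Equation (\ref{Pi}) can be written as
\[
e^{-2\sigma n}\Pi(n)=2\sigma e^{-\sigma n}\int dm\,u_n(m)W(n,m)+\sigma^2Q[u_n,u_n].
\]
The first term is $O(e^{-\sigma n})$. By (\ref{u}), $\|u_n-u\|_{L^1}\le Ce^{-\beta n}$. Hence
\begin{equation}\label{A}
e^{-2\sigma n}\Pi(n)=A_k+O(e^{-\beta n}),\qquad A_k=\sigma^2Q[u,u]\le C .
\end{equation}
All these integrals converge absolutely for $n_i=-\infty$. The limit $b_i\to0$ therefore exists, and $A_k$ differs from its limit by $O\big((b_i/b_k)^{\delta/4}\big)$. The subtracted vacuum term, averaged over one e-fold, is only $O(1+n)$ by (\ref{Wb}), so it would not affect (\ref{A}).

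It remains to show that the KK modes cannot interfere so as to make $A_k$ small. This follows from the uncertainty principle. Write $(g_1,g_2)=\int g_1g_2\,dm$. For real functions bounded by a multiple of $w$, the positivity of (\ref{W}) and the Cauchy-Schwarz inequality give
\begin{equation}\label{unc}
Q[u,u]\,Q[g,g]\ge\frac1{16}\left(u,(K-K^T)g\right)^2 .
\end{equation}
By (\ref{ueq}) there is $n_1\ge0$, depending only on $M,\delta,\bar\delta,\sigma$, such that $u(m)\ge\frac12e^{-\sigma m}$ for $m\ge n_1$. Let $\zeta$ be the indicator function of $[n_1,n_1+1]$, and choose $g=(1+R^T)\zeta$. Then $g=\zeta+\sigma K^Tg$, and $|g|\le Cw$ by (\ref{u}), so that $Q[g,g]\le C$. Furthermore,
\[
(u,Kg)=(K^Tu,g)=\sigma^{-1}(u,g),\qquad (u,K^Tg)=\sigma^{-1}(u,g-\zeta).
\]
Inserting the difference of these expressions in (\ref{unc}), we obtain
\begin{equation}\label{lower}
A_k\ge\frac{(u,\zeta)^2}{16\,Q[g,g]}\ge c>0 .
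\end{equation}

Since $k=b_kh_k$, equations (\ref{P}), (\ref{A}) and (\ref{lower}) establish our main result. \emph{For every $\sigma>0$, every expansion history satisfying (\ref{H}), and $0\le b_i\le b_k\le b$,}
\begin{equation}\label{main}
P(k,t)=\frac{h_k^3}{2\pi^2}\left(\frac{b_k}{b}\right)^{3-2\sigma}
\left[A_k+O\!\left((b_k/b)^{\beta}\right)\right],\qquad c\le A_k\le C,
\end{equation}
\emph{where all constants depend only on $M,\delta,\bar\delta$ and $\sigma$.}

\subsection{Scale invariance}\label{scale}

We now take $b_i=0$. The shape of the spectrum at late times is
\begin{equation}\label{shape}
\mathcal P(k)=\lim_{b\to\infty}b^{3-2\sigma}P(k,t)=\frac{A_k}{2\pi^2}\,b_k^{3-2\sigma}h_k^3=\frac{A_k}{2\pi^2}\,k^3b_k^{-2\sigma}.
\end{equation}
Every time is a crossing time for some $k$. The spectrum therefore determines $b$ as a function of $\dot b$ up to bounded factors. We write $F_1\asymp F_2$ when $F_1/F_2$ lies between two positive constants, and draw three consequences.

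(i) Let $\sigma<3/2$ and $p_*=3/(3-2\sigma)$, and measure $t$ from $b=0$. Then
\begin{equation}\label{iff}
\mathcal P(k)\asymp1\quad\text{\emph{if and only if}}\quad b\asymp t^{p_*}.
\end{equation}
By (\ref{shape}), $\mathcal P\asymp1$ is equivalent to $h\asymp b^{-1/p_*}$. This implies $t=\int_0^bdb/(bh)\asymp b^{1/p_*}$. Conversely, let $t\asymp b^{1/p_*}$. For a sufficiently large fixed $L$ we have $t(e^Lb)-t(b)\asymp b^{1/p_*}$. This difference is the integral of $1/h$ over $L$ e-folds, which is $\asymp1/h(b)$ by (\ref{H}). This proves (\ref{iff}). For $\sigma=1/2$ we have $p_*=3/2$.

(ii) The infrared index $\lambda=\lim_{k\to0}\ln\mathcal P/\ln k$ exists if and only if $\ln b/\ln\dot b$ converges as $b\to0$. In that case the last form of (\ref{shape}) gives
\begin{equation}\label{index}
\lambda=3-2\sigma\lim_{b\to0}\frac{\ln b}{\ln\dot b}.
\end{equation}

(iii) Suppose that $q\to1/p-1$ as $b\to0$, with $1<p<\infty$. Then $A_k\to A(p,\sigma)$ as $k\to0$, where $A(p,\sigma)$ is the amplitude for $b\propto t^p$. Indeed, $z(n)\to e^{-(1-1/p)n}$ uniformly on bounded intervals. Hence $K$ and $R$ converge on bounded sets, and $W$ converges for $n\ne m$. By (\ref{u}) the function $u$ converges pointwise, and (\ref{Wb}) allows us to use dominated convergence in $Q[u,u]$. For these histories $ht\to p$. Therefore, for $\sigma<3/2$, $\mathcal P(k)$ tends to a positive constant as $k\to0$ if and only if $b/t^{p_*}$ does so as $t\to0$.

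\subsection{The reduced 4D equation}

The same law holds for the reduced equation of \cite{RMB},
\[
\ddot\xi+\left[\frac{k^2}{b^2}-\frac{h^2}4-\frac34\frac{\dot h^2}{h^2}+\frac{\ddot h}{2h}\right]\xi=0,\qquad
\varphi_k=\xi\,b^{-3/2}(h/h_0)^{1/2},
\]
with $h_0$ constant. Setting $F=h^{1/2}\xi$ and denoting $d/dn$ by a prime, we obtain
\begin{equation}\label{one}
F''+\left(z^2-\tfrac14\right)F=0,\qquad FF^{*\prime}-F^*F'=i .
\end{equation}
In addition to (\ref{H}) we now assume that $q$ and $q'$ are bounded, and let the constants depend on their bounds.

Since $z'=qz$, the Liouville-Green error control integral obeys
\[
\int_{-\infty}^0\left|z^{-1/2}(z^{-1/2})''+\frac1{4z}\right|dn\le C\int_{-\infty}^0\frac{dn}{z}\le C .
\]
When this integral is finite there is a solution $F=(2z)^{-1/2}e^{-i\int z\,dn}(1+\varepsilon)$ with $\varepsilon\to0$ as $n\to-\infty$, and $|\varepsilon|$ and $|\varepsilon'|/z$ are bounded in terms of the integral (\cite{Olver}, Ch.~6, Theorem 2.2). This is the Bunch-Davies mode, and it satisfies $|F(0)|+|F'(0)|\le C$.

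For $n\ge0$, the variables $\alpha_\pm=e^{-n/2}(F/2\pm F')$ obey
\[
\alpha_+'=-z^2(\alpha_++\alpha_-),\qquad\alpha_-'=-\alpha_-+z^2(\alpha_++\alpha_-).
\]
As $z^2\le M^2e^{-2\delta n}$, Gronwall's inequality gives $|\alpha_\pm|\le C$. Hence $e^{-n/2}F=\alpha_++\alpha_-=\alpha_\infty+O(e^{-\beta n})$, where $\alpha_\infty=\alpha_+(\infty)$. Iteration of
\[
y(n)=e^{-n/2}-2\int_n^\infty\sinh\left(\frac{l-n}2\right)z(l)^2y(l)\,dl
\]
gives a real solution of the differential equation in (\ref{one}), with $e^{n/2}(y,y')=(1,-\frac12)+O(e^{-2\delta n})$. The constant Wronskian $yF'-y'F$ equals $\alpha_\infty$. By the normalization in (\ref{one}),
\[
|y|=|F^*\alpha_\infty-F\alpha_\infty^*|\le2|F|\,|\alpha_\infty| .
\]
Evaluating this at a fixed large $n$ gives $|\alpha_\infty|\ge c$. Thus $h_0k^3|\varphi_k|^2/2\pi^2$ obeys (\ref{main}) with $\sigma=1/2$ and with $|\alpha_\infty|^2$ in place of $A_k$. Statements (i) and (ii) therefore hold in the reduced model as well.

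\section{Some examples}

\subsection{de Sitter expansion}

This case provides a check on the normalization. Here $z=e^{-n}$ and $D(n,m)=z(m)-z(n)$, so that (\ref{ueq}) becomes
\begin{equation}\label{dSeq}
u(z)=\sigma\int_0^zJ_0(z-z')\,u(z')\,\frac{dz'}{z'} .
\end{equation}
The Laplace transforms of $J_\sigma(z)$ and $J_\sigma(z)/z$ are $(\sqrt{s^2+1}-s)^\sigma/\sqrt{s^2+1}$ and $(\sqrt{s^2+1}-s)^\sigma/\sigma$ \cite{Watson}. Hence $u=2^\sigma\Gamma(1+\sigma)J_\sigma(z)$. At $s=-i\cosh\eta$ the second transform has modulus $e^{-\sigma|\eta|}/\sigma$. Using (\ref{Wplus}), we find
\begin{equation}
A_k=\frac{\sigma^2}{4\pi}\int d\eta\left|\int_0^\infty u\,e^{iz\cosh\eta}\frac{dz}z\right|^2=\frac{\sigma\,4^\sigma\,\Gamma(\sigma)^2}{4\pi}.
\end{equation}
This agrees with the Bunch-Davies amplitude of the bound state (\ref{bound}), whose normalized mode on $\Sigma$ is $\frac12\sqrt{\pi\sigma}\,H^{(1)}_\sigma(z)$. For $\sigma=1/2$ we get $A_k=1/4$.

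\subsection{Power-law inflation}

For $b\propto t^p$ with $p>1$, condition (\ref{H}) holds with $M=1$ and $\delta=\bar\delta=1-1/p$. We have $z=e^{-(1-1/p)n}$ and
\[
D(n,m)^2=\left(e^{-m}-e^{-n}\right)\frac{e^{(2/p-1)n}-e^{(2/p-1)m}}{2/p-1},
\]
where the last factor is $n-m$ if $p=2$. This does not depend on $k$, so for $b_i=0$ the amplitude is a finite positive number $A(p,\sigma)$. Equation (\ref{main}) gives
\begin{equation}\label{power}
P(k,t)=\frac{A(p,\sigma)}{2\pi^2}\,h^3\left(\frac k{bh}\right)^{\lambda}\left[1+O\!\left((k/bh)^{\beta p/(p-1)}\right)\right],\qquad
\lambda=3-\frac{2\sigma p}{p-1}.
\end{equation}
For $\sigma=1/2$ we obtain $\lambda=(2p-3)/(p-1)$. The index of \cite{RMB} is thus exact in the full 5D theory (\ref{action}), and $\mathcal P(k)$ is exactly constant for $p=3/2$. Integrating over $k<\theta bh$, we find for small $\theta$
\begin{equation}
\langle\varphi^2\rangle_{IR}\simeq\frac{A(p,\sigma)}{2\pi^2\lambda}\,h^3\theta^\lambda\qquad(\lambda>0),
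\end{equation}
whereas the integral diverges at $k=0$ if $\lambda\le0$.

The formalism also identifies the approximation behind the Bessel modes of \cite{RMB}. Suppose that we replace $D$ by its lower bound (\ref{CS}), that is, we ignore the shortcuts through the fifth dimension. In the variable $x=pz/(p-1)$, equation (\ref{ueq}) then takes the form (\ref{dSeq}), with $\sigma$ replaced by $\nu=\sigma p/(p-1)$. Its solution is proportional to $J_\nu(x)$. For $\sigma=1/2$, both the order and the argument are those found in \cite{RMB}.

\subsection{Radiation dominated universe}

Suppose now that $q\ge\delta>0$ at all late times. This includes radiation ($q=1$), matter ($q=1/2$) and any mixture of them. At early times we assume either $b_i>0$ or an accelerated stage obeying (\ref{H}), reducing $\delta$ if necessary. For each $k$ there is then a constant $M$ such that $z\ge M^{-1}e^{\delta|n|}$ during the entire evolution.

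The estimate (\ref{early}) of Section \ref{sub} now holds at all times. Since $z$ is bounded below, we also have $|W(n,m)|\le C(1+\ln_+|n-m|^{-1})$. The two terms of (\ref{Pi}) are then bounded by $Cv(n)$ and $Cv(n)^2$. Consequently
\begin{equation}\label{rad}
b^3P(k,t)=O\left(b^{-\delta/4}\right)\qquad(b\to\infty),
\end{equation}
with a constant that depends on $k$. The exponent is not claimed to be optimal. Equation (\ref{rad}) extends the stability found in \cite{RMB} to all these decelerated histories, with every KK mode included: the fluctuations of each mode on $\Sigma$ return to those of the free 5D vacuum. In an accelerated era, by contrast, $b^3P$ grows as $b^{2\sigma}$.

\section{Final comments}

We have reduced the dynamics of a 5D scalar bound to an expanding hypersurface to the exact equation (\ref{volterra}), and derived from it the spectrum (\ref{main}) for every history obeying (\ref{H}). The value $p=3/2$ was selected in \cite{RMB} among power laws and for a single mode. We find that \emph{for $\sigma=1/2$, among all these accelerated histories and with the whole KK continuum present, the spectrum is flat up to bounded factors if and only if $b\asymp t^{3/2}$.}

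The constancy of $\sigma$ is not essential for (\ref{main}). If $\sigma(t)$ stays between two positive constants, the time variable $\int\sigma\,dn$ brings (\ref{volterra}) to the form with $\sigma=1$. The upper and lower bounds on $D$ keep their form, with different exponents. Hence (\ref{main}) holds with $(b/b_k)^{2\sigma}$ replaced by $\exp(2\int_0^n\sigma\,dn)$. This covers a coupling to the trace $(3-q)h$ of the extrinsic curvature of $\Sigma$ when $\delta\le-q\le\bar\delta$.

Our results have definite limits. The field is a test field, so $P$ is not the spectrum of the curvature perturbation. We have evaluated $A_k$ in closed form only for de Sitter space. The converse in (\ref{iff}) fixes the history up to bounded factors, and we have not proved that an exactly constant $\mathcal P(k)$ forces an exact power law. Finally, a curved bulk or a reflecting $Z_2$ brane leads to a different integral equation, which we have not treated.

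\end{document}
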